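\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\x}{\bar x}
\newcommand{\LF}{\textup{\textsc{LogForm}}}
\newcommand{\Ln}{\mathsf{Ln}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\Pow}{\mathsf{Pow}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arccot}{arccot}

\title{On the Complexity of Tarski Arithmetic with\\ One Linear Form in Logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sentences $\exists \x\,(\Lambda(\x)=0\wedge\varphi(\x))$ in which $\varphi$ is a formula over the ordered field of real numbers and $\Lambda$ is a linear combination, with algebraic coefficients, of one variable and any number of logarithms and arctangents of variables. The simplest case, $x_1=e^{x_0}$, is the polynomial-exponential decision problem of Vorobjov and of Achatz, McCallum and Weispfenning. We determine its complexity by showing that the transcendental equation can be removed in polynomial time. Deciding these sentences is
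\begin{itemize}
\item $\ER$-complete when $\varphi$ is existential,
\item complete for the $j$-th level of the real hierarchy when $\varphi$ is a $\Sigma_j$ formula, and
\item polynomial-time equivalent to the first-order theory of the reals when $\varphi$ is arbitrary.
\end{itemize}
The results are unconditional. Solutions may be tangential, and already in the existential case they may all be triply exponentially large. We handle the first difficulty with Baker's lower bound for linear forms in logarithms. For the second, we show that a large solution is always certified by a much smaller point, which need not be close to any solution.
\end{abstract}

\section{Introduction}

Tarski proved that the first-order theory of the ordered field $\R$, or \emph{Tarski arithmetic}, is decidable, and asked whether it remains so when the exponential function is added~\cite{Tar51}. Macintyre and Wilkie derived a positive answer from Schanuel's conjecture~\cite{MW96}.\footnote{According to~\cite[Section~3.1]{CoT26}, a proof of Schanuel's conjecture has recently been announced. We do not use it.} Their algorithm performs an unbounded search. The conjecture guarantees that the search ends, but gives no estimate of its length. Much more is known about Tarski arithmetic itself. Its existential fragment defines the class $\ER$, which lies in \textsc{PSpace}~\cite{Can88} and, by two recent preprints, in the counting hierarchy~\cite{Mei26,OAI26}. One would like to know how much a transcendental function adds to this cost. Two lines of work treat sentences that refer to a single value of such a function:
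\begin{itemize}
\item Vorobjov~\cite{Vor92} decides systems of polynomial inequalities in $x_1,\dots,x_m$ and $e^{h(\x)}$, where $h$ is a polynomial. His algorithm takes exponential time, and polynomial time when $m$ is fixed. Barbagallo, Jeronimo and Sabia~\cite{BJS19} give further algorithms for functions of this kind.
\item Achatz, McCallum and Weispfenning~\cite{AMW08} decide sentences $\exists x\,\varphi(x,e^x)$ in which $\varphi$ is an arbitrary formula of Tarski arithmetic. McCallum and Weispfenning~\cite{McW12} extend the method to other functions, among them $\ln$ and $\arctan$. These procedures come without a complexity bound.
\end{itemize}
For both problems, the only known lower bounds are those inherited from Tarski arithmetic, and to our knowledge the exact complexity has remained open. We prove that the inherited bounds are tight. This stays true when the single exponential is replaced by an equation with arbitrarily many transcendental terms.

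Let $\x=(x_0,\dots,x_m)$ and $0\le k\le n\le m$. A \emph{logarithmic form} is a function
\begin{equation}\label{eq:form}
\Lambda(\x)=x_0-\sum_{i=1}^{k}\beta_i\ln x_i-\sum_{i=k+1}^{n}\beta_i\arctan x_i
\end{equation}
with real algebraic coefficients $\beta_i$. Its domain is $\Omega=\{\x\in\R^{m+1}:x_1,\dots,x_k>0\}$. The problem \LF{} takes as input a logarithmic form $\Lambda$ and a formula $\varphi(\x)$ of Tarski arithmetic. It asks whether some $\x\in\Omega$ satisfies both $\varphi(\x)$ and $\Lambda(\x)=0$.

\begin{theorem}\label{thm:main}
Under polynomial-time many-one reductions, \LF{} is
\begin{enumerate}
\item $\ER$-complete, and hence in \textup{\textsc{PSpace}}, when $\varphi$ is existential;
\item $\Sigma_j\R$-complete when $\varphi$ is a $\Sigma_j$ formula, for every fixed $j\ge1$;
\item equivalent to Tarski arithmetic, and hence in \textup{\textsc{ExpSpace}}, when $\varphi$ is arbitrary.
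\end{enumerate}
If the total number of variables is bounded by a constant, then \LF{} is in \textup{P}.
\end{theorem}

The form $x_0-\ln x_1$ gives the two problems above for $\exp$ and $\ln$, and $x_0-\arctan x_1$ gives the one for $\arctan$. With two logarithms one can impose $x_1=x_2^{\beta}$ for an algebraic $\beta$. The formula $\varphi$ may constrain $x_0$ and the arguments $x_i$ in any way, so inequalities are covered as well.

The theorem does not address the full theory of the real exponential field. It allows one transcendental equation, whose variables must belong to the outermost quantifier block. Dropping the second restriction would already capture the whole existential theory of that field, because $\bigwedge_i y_i=e^{x_i}$ is equivalent to $\forall z\,\bigwedge_i(z=x_i\to e^z=y_i)$.

We prove Theorem~\ref{thm:main} by \textbf{(i)} writing the set defined by $\varphi$ as an increasing union of compact sets, \textbf{(ii)} showing that one member of this union decides the problem, and \textbf{(iii)} approximating $\Lambda$ on that member by a short formula. Step~(ii) is the main contribution. Several of the tools are classical. Locating extrema of a transcendental function through its algebraic derivatives goes back to Khovanskii~\cite{Kho91} and is used in~\cite{Vor92}. Chang et al.~\cite{CCKPY06} use Baker's theorem to compare lengths of paths exactly. The approximations in step~(iii) are those of Brent and Salamin~\cite{Bre76,Sal76}, in the style of Newman~\cite{New85}; Allender et al.~\cite{ABKM09} use such approximations to replace transcendental constants by short arithmetic programs. Simulating infinitesimals by repeated squaring, and passing to closed conditions within a level of the real hierarchy, are techniques from~\cite{BC09,SS24}.

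As applications, we classify a reachability problem for linear differential equations and place the spherical Steiner tree problem in $\ER$.

\section{From exact equations to small witnesses}\label{sec:overview}

The obvious plan is to replace $\Lambda=0$ by $|\Lambda|\le\varepsilon$ and then approximate $\Lambda$. It meets three obstacles.

First, the set defined by $\varphi$ need not be closed. The equation $\ln x=x-1$ has no solution with $x>1$, yet it has approximate ones for every $\varepsilon$. We therefore work with compact subsets.

\begin{definition}
An \emph{exhaustion} of $S\subseteq\R^p$ is a closed semialgebraic set $Z\subseteq[1,\infty)\times\R^p$ whose fibres $Z_r=\{\x:(r,\x)\in Z\}$ increase with $r$, satisfy $Z_r\subseteq[-r,r]^p$, and have union $S$. An exhaustion of $S\subseteq\Omega$ is \emph{adapted} to~\eqref{eq:form} if moreover $x_1,\dots,x_k\ge 1/r$ on $Z_r$.
\end{definition}

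Second, $\Lambda$ may touch zero on a compact set without changing sign, or may only come very close to zero. We need a value of $\varepsilon$ that separates these cases.

Third, solutions can be too large. An existential formula with $\ell$ squarings forces $x_0=2^{2^\ell}$, and then $x_1=e^{x_0}$ is triply exponential. A satisfiable existential formula of Tarski arithmetic always has a solution of at most doubly exponential magnitude. A reduction must therefore certify that $x_1$ exists without producing it. The certificates are the following points.

\begin{definition}\label{def:escape}
Let $A,B$ be positive integers. A point $\x\in\Omega$ is an \emph{$(A,B)$-escape point} if there are integers $g_1,\dots,g_k$ with $|g_i|<A$ such that
\[
|x_0|\le 2^A,\qquad 2^{-A}\le \frac{x_i}{2^{Bg_i}}\le 2^A\quad(1\le i\le k),\qquad \Lambda(\x)\cdot\sum_{i=1}^k\beta_ig_i>0 .
\]
\end{definition}

When $B$ is much larger than $A$, such a point has $x_i\approx t^{g_i}$ for a very large $t$. We will see that it can then be moved to $t=\infty$ inside $S$. The term $-(\sum_i\beta_ig_i)\ln t$ eventually dominates $\Lambda$ and forces a change of sign.

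Below, the \emph{format} of a set bounds the number, the degrees and the coefficient bit sizes of the polynomials in a quantifier-free description of it (see Section~\ref{sec:prelim}).

\begin{theorem}\label{thm:witness}
There are absolute constants $c_1,c_2,c_3\in\mathbb N$ with the following property. Let $Z$ be an exhaustion of $S\subseteq\Omega$ adapted to $\Lambda$, and let $Z$ and $\Lambda$ have format at most $d$. Put
\[
A=d^{(m+2)^{c_1}},\qquad B=d^{(m+2)^{c_2}},\qquad C=d^{(m+2)^{c_3}},\qquad R=2^{AB}.
\]
\begin{enumerate}
\item If $\Lambda$ has no zero in $Z_R$, then $|\Lambda|>2^{-C}$ on $Z_R$.
\item $\Lambda$ has a zero in $S$ if and only if $Z_R$ contains a zero of $\Lambda$ or an $(A,B)$-escape point.
\end{enumerate}
\end{theorem}

Section~\ref{sec:reduction} builds the reduction on this theorem, which is proved in Section~\ref{sec:witness}.

\section{Preliminaries}\label{sec:prelim}

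We write $\log$ for the logarithm in base two, $|\cdot|$ for the Euclidean norm, and $\overline X$ for the closure of $X$.

\paragraph{Tarski arithmetic.}
Atomic formulae compare an integer polynomial with $0$. Coefficients are written in binary and exponents in unary. A $\Sigma_j$ formula is a prenex formula with $j$ alternating, possibly empty, quantifier blocks, the first of which is existential. The class $\Sigma_j\R$ consists of the problems that reduce in polynomial time to the truth of $\Sigma_j$ sentences~\cite{SS24}, and $\ER=\Sigma_1\R$. The whole theory is in \textsc{ExpSpace}~\cite{BKR86,Ren92}.

A formula has \emph{format} at most $d\ge2$ if it contains at most $d$ distinct polynomials, each of degree at most $d$ and with coefficients of at most $d$ bits. A set has format at most $d$ if some quantifier-free formula of format at most $d$ defines it. A real algebraic number is given by a non-zero integer polynomial and an isolating interval with rational endpoints, hence by a formula. The format of $\Lambda$ is that of the conjunction of the formulae for $\beta_1,\dots,\beta_n$. If it is at most $d$, then $|\beta_i|\le2^{d+1}$ by Cauchy's root bound.

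\begin{theorem}[{\cite[Theorem~1.3.1]{BPR96}, \cite[Theorem~14.16]{BPR06}}]\label{thm:qe}
There is an absolute constant $c$ such that every prenex formula of format at most $d$, with $\omega$ quantifier blocks and at most $v\ge2$ variables in total, is equivalent to a quantifier-free formula of format at most $d^{\,v^{c(\omega+1)}}$. For fixed $v$, this formula can be computed in polynomial time.
\end{theorem}

\paragraph{Semialgebraic sets.}
We use the following standard facts; see~\cite{BCR98} for the first four.
\begin{enumerate}
\item[(S1)] A semialgebraic set is a finite union of connected $C^1$ submanifolds. In particular, its connected components are open and closed in it, and it is finite if it is countable.
\item[(S2)] If $X\neq\emptyset$ is semialgebraic, then $\dim(\overline X\setminus X)<\dim X$.
\item[(S3)] A semialgebraic function $u$ on an interval $(a,\infty)$ is differentiable outside a finite set. Either it is eventually zero, or $u(t)\sim ct^q$ as $t\to\infty$, with $c\ne0$ and $q$ rational.
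\item[(S4)] (Thom's lemma.) A real root of a non-zero univariate polynomial is determined by the signs that the derivatives of the polynomial take at it.
\item[(S5)] A real function on a subset of $\R^p$ takes countably many values at its local extrema. Indeed, each such value is its minimum or maximum over a rational box.
\end{enumerate}
Fact (S3) has a quantitative complement. If the graph of $u$ has a quantifier-free description by real polynomials of degree at most $D$, then $q$ is a quotient of integers of absolute value at most $D$. To see this, note that the graph has empty interior, so one non-zero polynomial $G$ of the description satisfies $G(t,u(t))=0$ for all large $t$. Two of its monomials $t^ay^b$ must then have the same order of growth $a+bq$. References to (S3) include this bound.

\paragraph{Linear forms in logarithms.}
The \emph{height} of an algebraic number is the largest absolute value of a coefficient of its minimal polynomial over $\Z$. The next statement is Baker's theorem with a common bound for all heights.

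\begin{theorem}[{\cite[Theorem~1]{Bak77}}]\label{thm:baker}
Let $p\ge2$. Let $\alpha_1,\dots,\alpha_p\notin\{0,1\}$ and $\gamma_0,\dots,\gamma_p$ lie in a number field of degree at most $D$, and let all of them have height at most $H\ge4$. Put $W=(\ln H)^p$. With principal values of the logarithms, the number $\gamma_0+\sum_{i=1}^p\gamma_i\ln\alpha_i$ is zero or has absolute value greater than
\[
(HW)^{-(16pD)^{200p}\,W\ln W}.
\]
\end{theorem}

\paragraph{Formulae with loops.}
Let $\theta(\bar u,\bar v)$ be a quantifier-free formula relating two tuples of equal length. The \emph{loop} $\theta^N(\bar u,\bar v)$ denotes the $N$-fold composition of this relation. Its \emph{length} $N$ is written in binary. \emph{Unrolling} a loop replaces it by the existential formula that lists the intermediate tuples. We call a formula with loops $\Sigma_j$ if it becomes $\Sigma_j$ after unrolling and moving the quantifiers to the front. For example, if $E$ is a power of two, then $z=s^E$ is expressed by a squaring loop of length $\log E$. In particular, such a loop defines the number $2^E$.

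\section{A reduction to Tarski arithmetic}\label{sec:reduction}

Algorithm~\ref{alg} turns an instance of \LF{} into a sentence with loops. The loops are removed in Section~\ref{sec:proof}. The numbers $d,A,B,C,K$ in the algorithm are powers of two. Only their logarithms are computed, and the constants $2^A$, $2^B$, $R$ and $2^C$ are defined inside the output by squaring loops. Theorem~\ref{thm:witness} remains true when $c_3$ is increased. We may therefore assume that $C\ge AB+d+m+2$ and that $C$ exceeds the constant $K_0$ of Lemma~\ref{lem:agm}.

\begin{algorithm}[ht]
\caption{Removing a logarithmic form.}\label{alg}
\begin{algorithmic}[1]
\Require A logarithmic form $\Lambda$ and a $\Sigma_j$ formula $\varphi(\x)$, with $j\ge1$, of total length $\ell\ge2$.
\Ensure A $\Sigma_j$ sentence with loops that is true if and only if $(\Lambda,\varphi)$ is a positive instance.
\State $\zeta(r,\x)\gets\varphi^*(r,\x)\wedge\bigwedge_{i=1}^k rx_i\ge1$ \Comment{Lemma~\ref{lem:exhaust}}
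\State $d\gets2^{\ell^{c_0(j+2)}}$; take $A,B,C,R$ from Theorem~\ref{thm:witness}; $K\gets16C$
\State $\mathsf{Val}\gets\bigwedge_{i=1}^k\Ln_K(x_i,y_i)\wedge\bigwedge_{i=k+1}^n\At_K(x_i,y_i)\wedge\lambda=x_0-\sum_{i=1}^n\beta_iy_i$ \Comment{Lemma~\ref{lem:agm}}
\State $\mathsf{Esc}\gets|x_0|\le2^A\wedge\bigwedge_{i=1}^k\bigl(\Pow(g_i,z_i)\wedge2^{-A}z_i\le x_i\le2^Az_i\bigr)\wedge\lambda\sum_{i=1}^k\beta_ig_i>0$
\State \Return the existential closure of $\zeta(R,\x)\wedge\mathsf{Val}\wedge\bigl(|\lambda|\le2^{-C-1}\vee\mathsf{Esc}\bigr)$
\end{algorithmic}
\end{algorithm}

In the output, each $\beta_i$ is an existentially quantified variable constrained by its representation.

\subsection{Step I (lines 1--2): building an exhaustion}

\begin{lemma}\label{lem:exhaust}
There is an absolute constant $c_0$ with the following property. Let $\psi$ be a $\Sigma_j$ formula, $j\ge0$, whose format and number of variables are at most $\ell\ge2$. In time polynomial in $\ell$, $j$ and the length of $\psi$, one can construct a $\Sigma_j$ formula with loops $\psi^*(r,\x)$ that defines an exhaustion of the set defined by $\psi$. This exhaustion has format at most $d_j=2^{\ell^{c_0(j+1)}}$, and the loops have length at most $\log d_j$.
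\end{lemma}

\begin{proof}
Fix an absolute constant $c$ such that applying Theorem~\ref{thm:qe} to any of the formulae below raises the format to at most the power $\ell^c$. This is possible because they have $O(\ell)$ variables and boundedly many blocks. Take $c_0$ sufficiently large in terms of $c$. We use induction on $j$.

\emph{Case $j=0$.} Rewrite $\psi$ without negations, with atoms $p=0$ and $p>0$. Replace each atom $p>0$ by $rp\ge1$, and add the conditions $r\ge1$ and $\|\x\|_\infty\le r$. This defines an exhaustion of format $O(\ell)$.

\emph{Case $j=1$.} If $\psi=\exists\bar y\,\chi$, put $\psi^*=\exists\bar y\,\chi^*$. The projection is closed because $\bar y$ is bounded by $r$. Its format is at most $d_0^{\ell^c}\le d_1$.

\emph{Case $j\ge2$.} Write $\psi=\exists\bar y\,\neg\chi(\x,\bar y)$, where $\chi$ is $\Sigma_{j-1}$, and let $Y$ be the exhaustion defined by $\chi^*$. For $\bar p=(\x,\bar y)$ and $Y_s\ne\emptyset$, let $h(\bar p,s)$ be the squared distance from $\bar p$ to $Y_s$. The graph of $h$ has format at most $E=d_{j-1}^{\ell^c}$. Define $\psi^*(r,\x)$ as
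\[
\exists\bar y\,\Bigl(r\ge1\wedge\|\bar p\|_\infty\le r\wedge\forall s,\bar w,z\,\bigl((\chi^*(s,\bar w)\wedge z=s^E)\to rz\,|\bar w-\bar p|^2\ge1\bigr)\Bigr),
\]
with a loop for $z=s^E$. This is a $\Sigma_j$ formula, and it contains a single copy of $\chi^*$.

The condition after $\exists\bar y$ is closed in $(r,\bar p)$, and it is preserved when $r$ increases. If $\bar p$ satisfies $\chi$, then $\bar p$ lies in some $Y_s$, and the condition fails for every $r$.

Suppose that $\bar p$ does not satisfy $\chi$. We show that the condition holds for large $r$. This is clear if $Y$ is empty. Otherwise $h(\bar p,s)$ is positive, because $Y_s$ is compact, and it is non-increasing in $s$. By (S3), it is asymptotic to a positive multiple of $s^q$ with $q\ge-E$. Hence $s^Eh(\bar p,s)$ is bounded below by a positive constant on its whole domain, as required.

As in the previous case, projecting away $\bar y$ yields an exhaustion. To bound its format, replace $\chi^*$ by a quantifier-free description of $Y$ and regard $s^E$ as a monomial. The resulting formula has format at most $E^2$. After quantifier elimination, the format is at most $E^{2\ell^c}\le d_j$.
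\end{proof}

It follows that the formula $\zeta$ in line~1 defines an adapted exhaustion $Z$ of $S=\{\x\in\Omega:\varphi(\x)\}$, and that $Z$ and $\Lambda$ have format at most the number $d$ of line~2. The algorithm never computes a quantifier-free description of $Z$.

\subsection{Step II (line 3): approximating the form}

\begin{lemma}\label{lem:agm}
There is an absolute constant $K_0$ such that, for every power of two $K\ge K_0$, there are existential formulae with loops $\Ln_K(x,y)$ and $\At_K(x,y)$ with the following properties.
\begin{enumerate}
\item They define functions $x\mapsto y$, on $[2^{-K},2^K]$ and on $\R$ respectively, which differ from $\ln$ and $\arctan$ by at most $2^{-K/4}$.
\item They depend on $K$ only through the lengths of their loops, which are $O(\log K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All implied constants are absolute. For $a\ge b>0$ put
\[
I(a,b;z)=\int_z^\infty\frac{ds}{\sqrt{(s^2+a^2)(s^2+b^2)}} .
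\]
For $z>0$, let $a'=(a+b)/2$, $b'=\sqrt{ab}$ and $z'=(z-ab/z)/2$. Under the substitution $u=(s-ab/s)/2$ we have
\[
du=\frac{s^2+ab}{2s^2}\,ds,\qquad u^2+a'^2=\frac{(s^2+a^2)(s^2+b^2)}{4s^2},\qquad u^2+b'^2=\frac{(s^2+ab)^2}{4s^2}.
\]
This gives the first identity below. The other two follow by letting $z\to0$ and by taking $z=\sqrt{ab}$:
\begin{equation}\label{eq:landen}
I(a',b';z')=2I(a,b;z),\qquad I(a',b';0)=I(a,b;0)=2I(a,b;\sqrt{ab}).
\end{equation}
Comparing integrands, for $z\ge0$ in the first estimate and $z>0$ in the second, we get
\begin{equation}\label{eq:compare}
1\le\frac{a\,I(a,b;z)}{\arccot(z/a)}\le\frac ab,\qquad 1\le\frac{\arsinh(1/z)}{I(1,b;z)}\le1+\frac{b^2}{z^2}.
\end{equation}

Start from $a_0=1$ and $b_0\in[2^{-3K},2^{-K}]$, and apply $(a,b)\mapsto(a',b')$ a total of $J=2\log K+2$ times. The ratio $\rho=a/b$ satisfies $\rho'\le\sqrt\rho$ and $\rho'-1\le(\rho-1)^2/8$. Hence $\rho\le2$ after $\log K+2$ steps, and $a_J/b_J\le1+2^{-K}$ at the end. Also $2^{-J}\le a_J\le1$, so $b_J\ge2^{-J-1}$.

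\emph{The logarithm.} Let $\mu(b_0)=1/a_J$. By~\eqref{eq:landen} and~\eqref{eq:compare},
\[
\tfrac\pi2\,\mu(b_0)=2\arsinh\bigl(b_0^{-1/2}\bigr)\bigl(1+O(2^{-K})\bigr)=\ln(4/b_0)+O(K2^{-K}).
\]
For $x\in[2^{-K},2^K]$, the function $\nu(x)=\mu(2^{-2K}/x)-\mu(2^{-2K})$ therefore equals $\frac2\pi\ln x+O(K2^{-K})$. With $\delta=2^{-K/2}$ we obtain $\nu(1+\delta)/\delta=\frac2\pi+O(K2^{-K/2})$, and so
\[
\frac{\delta\,\nu(x)}{\nu(1+\delta)}=\ln x+O(K^22^{-K/2}).
\]
The formula $\Ln_K$ defines the left-hand side.

\emph{The arctangent.} Since $\arctan$ is odd, it suffices to treat $x>0$. Take $b_0=2^{-K}$. There is exactly one sequence of positive numbers $z_0,\dots,z_J$ with $z_{i+1}=(z_i-a_ib_i/z_i)/2$ and $z_J=a_J/x$, namely the one given by $z_i=z_{i+1}+(z_{i+1}^2+b_{i+1}^2)^{1/2}$. It satisfies $z_0\ge b_J\ge2^{-J-1}$. By~\eqref{eq:landen} and~\eqref{eq:compare},
\[
\arctan x=2^Ja_J\arsinh(1/z_0)\bigl(1+O(2^{-K})\bigr).
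\]
Here $\arsinh(1/z_0)=\ln w$, where $w=z_0^{-1}+(1+z_0^{-2})^{1/2}$ lies in $[1,2^{J+3}]\subseteq[1,2^K]$. Let $\At_K$ define $2^Ja_J$ times the above approximation of $\ln w$. As $2^J=4K^2$, the error is $O(K^42^{-K/2})$.

Both errors are at most $2^{-K/4}$ for large $K$. Each formula consists of a fixed number of arithmetic operations, square roots and loops. The loops either define one of the constants $2^{-K}$, $\delta$ and $2^J$, or iterate the step $(a,b)\mapsto(a',b')$ or $(a,b,z)\mapsto(a',b',z')$.
\end{proof}

Since $K\ge AB$, the formula $\mathsf{Val}$ of line~3 assigns to each $\x\in Z_R$ a number $\lambda$ with
\begin{equation}\label{eq:error}
|\lambda-\Lambda(\x)|\le m\,2^{d+1}\,2^{-4C}\le2^{-C-1}.
\end{equation}

\subsection{Step III (line 4): describing escape points}

Start from the pair $(0,1)$, and apply $\log A$ times the non-deterministic step
\[
(g,z)\longmapsto\bigl(2g+\sigma,\ z^2\cdot(2^B)^\sigma\bigr),\qquad\sigma\in\{-1,0,1\}.
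\]
The number $2^B$ is carried along as a third coordinate. The pairs that can be reached are exactly $(g,2^{Bg})$ with $g\in\Z$ and $|g|<A$. This loop is the formula $\Pow(g,z)$. Thus $\mathsf{Esc}$ expresses Definition~\ref{def:escape}, with $\lambda$ in place of $\Lambda(\x)$.

\subsection{Correctness of Algorithm~\ref{alg}}

\begin{lemma}\label{lem:correct}
The sentence returned by Algorithm~\ref{alg} is true if and only if $\Lambda$ has a zero in $S$.
\end{lemma}

\begin{proof}
If $\Lambda$ has a zero in $Z_R$, then $|\lambda|\le2^{-C-1}$ at this point by~\eqref{eq:error}, and both statements hold.

Otherwise $|\Lambda|>2^{-C}$ on $Z_R$, by Theorem~\ref{thm:witness}(1). By~\eqref{eq:error}, at every point of $Z_R$ we then have $|\lambda|>2^{-C-1}$, and $\lambda$ has the sign of $\Lambda$. So the sentence is true exactly when $Z_R$ contains an $(A,B)$-escape point. By Theorem~\ref{thm:witness}(2), this happens exactly when $\Lambda$ has a zero in $S$.
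\end{proof}

\section{Finding small witnesses (Proof of Theorem~\ref{thm:witness})}\label{sec:witness}

Fix $\Lambda$, $Z$ and $d$ as in the theorem. We use the following terminology.
\begin{itemize}
\item A non-negative quantity is \emph{moderate} if it is at most $d^{(m+2)^c}$ for an absolute constant $c$. A product of $O(m+2)$ quantities with a common moderate bound is moderate.
\item A subset of $\R^p$, where $p=O(m+2)$, is \emph{tame} if its format is moderate. A function is tame if its graph is.
\item A real number is \emph{tame} if it is a root of a non-zero integer polynomial of moderate degree and bit size.
\end{itemize}
By Theorem~\ref{thm:qe}, a set is tame if it is defined from $O(m+2)$ tame sets by a formula with $O(m+2)$ variables and boundedly many quantifier blocks. We iterate this principle only a bounded number of times. All constants therefore remain absolute, and every moderate bound below can be chosen to depend on $d$ and $m$ alone. The gradient $\nabla\Lambda$ is a tame function, although $\Lambda$ is in general not semialgebraic.

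\begin{lemma}\label{lem:tame}
\begin{enumerate}
\item The elements of a finite tame subset of $\R$ are tame. If $a\ne0$ is tame, then $\bigl|\ln|a|\bigr|$ is moderate.
\item For every tame $X\subseteq\R$ there is a moderate $L$ such that $(2^L,\infty)$ is contained in $X$ or disjoint from $X$.
\item A tame subset of $\R^2$ with finite fibres over the first coordinate lies in the zero set of a non-zero integer polynomial of moderate degree and bit size.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the product of the non-zero polynomials in a quantifier-free description of the set. It has moderate degree and bit size, and membership in the set is locally constant where $G\neq0$. This proves (3) and the first claim of (1). The other claims follow from Cauchy's root bound, applied to a polynomial and to its reversal.
\end{proof}

\subsection{The values at local extrema}

\begin{lemma}\label{lem:gap}
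Let $a_0$ be tame, let $a_1,\dots,a_k$ be tame and positive, and let each of $a_{k+1},\dots,a_n$ be tame or $\pm\infty$. Then
\[
a_0-\sum_{i=1}^k\beta_i\ln a_i-\sum_{i=k+1}^n\beta_i\arctan a_i
\]
is zero or has absolute value greater than $2^{-L}$, with $L$ moderate.
\end{lemma}

\begin{proof}
With principal logarithms and $\mathrm i=\sqrt{-1}$, we have
\[
\arctan a=\frac1{2\mathrm i}\ln\frac{1+\mathrm ia}{1-\mathrm ia}\quad(a\in\R),\qquad\arctan(\pm\infty)=\pm\frac1{\mathrm i}\ln\mathrm i .
\]
Drop the terms containing $\ln1$, and add terms $0\cdot\ln2$ if fewer than two logarithms remain. The expression now has the shape required by Theorem~\ref{thm:baker}, with $p\le m+2$.

Each algebraic number in it is a root of an integer polynomial of moderate degree and bit size. By the standard bound on the factors of an integer polynomial, the same holds for its minimal polynomial. So we may take $\ln H$ moderate. The degree $D$ and the number $W$ are bounded by products of $O(m+2)$ moderate quantities. Hence $(16pD)^{200p}\,W\ln W\ln(HW)$ is moderate.
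\end{proof}

\begin{lemma}\label{lem:extrema}
There is a tame set $F\subseteq Z$ with finite fibres $F_r$ such that, for every $r$, each value that $\Lambda$ takes at a local extremum on $Z_r$ is also taken at a point of $F_r$.
\end{lemma}

\begin{proof}
Call $\x\in Z_r$ \emph{stationary} if, for some sign $\sigma\in\{-1,1\}$,
\[
\forall\eta>0\ \exists\delta>0\ \forall\bar y\in Z_r:\quad|\bar y-\x|<\delta\ \to\ \sigma\langle\nabla\Lambda(\x),\bar y-\x\rangle\ge-\eta\,|\bar y-\x| .
\]
Let $P_r$ be the set of stationary points. It is semialgebraic. It contains all local extrema of $\Lambda$ on $Z_r$, because $\Lambda$ is differentiable.

Let $\gamma$ be a $C^1$ path in $P_r$, defined on an open interval. Take $\x=\gamma(\tau)$ and $\bar y=\gamma(\tau\pm h)$, and let $h\to0$. The two choices of $\bar y$ give $\langle\nabla\Lambda(\gamma(\tau)),\gamma'(\tau)\rangle=0$. By (S1), $\Lambda$ takes finitely many values on $P_r$. By continuity, it takes the same values on the compact set $\overline{P_r}\subseteq Z_r$.

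Let $F_r$ consist of those points of $\overline{P_r}$ that are the lexicographically least point of $\overline{P_r}$ in some neighbourhood. Each of them is determined by a rational box. So $F_r$ is countable, and it is finite by (S1). The definitions are uniform in $r$ and use boundedly many quantifier blocks, so $F$ is tame.

Finally, every non-empty level set of $\Lambda$ on $\overline{P_r}$ is compact and open in $\overline{P_r}$. Its lexicographically least point therefore belongs to $F_r$.
\end{proof}

\subsection{From a distant zero to an escape point}

Suppose that $\Lambda$ has a zero in $S$. Since $Z\cap\{r\le r_0\}$ is compact for every $r_0$, there is a least $r$ for which $Z_r$ contains a zero. Call it $r^*$.

\begin{lemma}\label{lem:first}
There is a moderate $L$ such that, if $r^*>2^L$, then $F_{r^*}$ contains a zero of $\Lambda$.
\end{lemma}

\begin{proof}
We exclude two finite sets of parameters: those at which a new part of $Z_r$ appears, and those at which two parts meet.

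Let $E_1$ be the set of all $r$ such that $Z_r$ is not contained in the closure of $\bigcup_{s<r}Z_s$. Each $r\in E_1$ is the least parameter for which the fibre meets a certain open rational box. So $E_1$ is countable. It is tame, and hence finite.

Let $\Delta$ be the set of pairs $(r,\delta)$ such that $\delta>0$ is the value of the function $|\x-\bar y|$ at one of its local minima on $Z_r\times Z_r$. This set is tame. Its fibres are finite by (S5) and (S1), so $\dim\Delta\le1$. By (S2), the tame set $E_2=\{r:(r,0)\in\overline\Delta\}$ is finite.

By Lemma~\ref{lem:tame}, there is a moderate $L$ with $E_1\cup E_2\subseteq(-\infty,2^L]$. Assume $r^*>2^L$, and let $\x\in Z_{r^*}$ be a zero of $\Lambda$. By Lemma~\ref{lem:extrema}, it suffices to show that $\x$ is a local extremum on $Z_{r^*}$.

Suppose that it is not. Then every open neighbourhood $U$ of $\x$ contains points of $Z_{r^*}$ with $\Lambda>0$ and points with $\Lambda<0$. Since $r^*\notin E_1$ and the fibres increase, the same holds for $U\cap Z_r$ whenever $r<r^*$ is close enough to $r^*$. For such $r$, the function $\Lambda$ has no zero on $Z_r$. The sets $Z_r\cap\{\Lambda>0\}$ and $Z_r\cap\{\Lambda<0\}$ are therefore compact, non-empty, disjoint and open in $Z_r$. Their distance $\delta(r)$ is positive, and it is attained at a local minimum of the distance function on $Z_r\times Z_r$. Thus $(r,\delta(r))\in\Delta$. As $U$ was arbitrary, $\delta(r)\to0$ when $r\uparrow r^*$. This gives $r^*\in E_2$, a contradiction.
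\end{proof}

\begin{lemma}\label{lem:complete}
There is a moderate $A_0$ such that the following holds for all integers $B\ge A\ge A_0$. If $\Lambda$ has a zero in $S$ but none in $Z_{2^{AB}}$, then $Z_{2^{AB}}$ contains an $(A,B)$-escape point.
\end{lemma}

\begin{proof}
Say that a property holds \emph{on a ray} if it holds on $(2^L,\infty)$ for a moderate $L$. By Lemma~\ref{lem:tame}(2), a tame property that holds for all sufficiently large arguments holds on a ray. None of the moderate bounds in this proof depends on $A$ or $B$, and we take $A_0$ larger than all of them. By hypothesis $r^*>2^{AB}$, so Lemma~\ref{lem:first} provides a zero $\x^*\in F_{r^*}$.

\paragraph{A curve through the zero.}
For $0\le i\le m$, apply Lemma~\ref{lem:tame}(3) to the projection of $F$ onto the coordinates $(r,x_i)$. We obtain a non-zero polynomial $G_i(r,y)$ with $G_i(r^*,x_i^*)=0$. Its leading coefficient with respect to $y$ has no root on a ray, so it does not vanish at $r^*$.

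Consider the pairs $(r,y)$ at which $G_i$ and all its derivatives with respect to $y$ have the same signs as at $(r^*,x_i^*)$. By (S4), they form the graph of a partial function $u_i$. This function is tame, with a bound that does not depend on the signs. Put $\bar u=(u_0,\dots,u_m)$. The set of all $r$ for which $\bar u(r)$ is defined and lies in $Z_r$ is tame and contains $r^*$. By Lemma~\ref{lem:tame}(2), it contains a ray.

By (S3), each of $u_0,\dots,u_k$ that is not eventually zero is asymptotic to a multiple of a power $r^{q_i}$, where $q_i$ has a moderate denominator. Let $e$ be the product of these denominators. It is moderate, so $e<A$. For $t>0$ put
\[
\bar v(t)=\bar u(t^e),\qquad f(t)=\Lambda(\bar v(t)),\qquad t^*=(r^*)^{1/e}.
\]
Then $2^A\le2^B<t^*$, so $2^B$ and $t^*$ lie on all the rays below.

For $1\le i\le k$ we have $1/r\le u_i(r)\le r$ on a ray. Hence $g_i=eq_i$ is an integer with $|g_i|\le e$. The tame function $w_i(t)=v_i(t)\,t^{-g_i}$ has a finite positive limit $a_i$, which is tame by Lemma~\ref{lem:tame}(1). Let $a_0,a_{k+1},\dots,a_n$ be the limits of $v_0,v_{k+1},\dots,v_n$. Each of them is tame or infinite. With $\kappa=\sum_{i=1}^k\beta_ig_i$, we have
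\begin{equation}\label{eq:f}
f(t)=v_0(t)-\kappa\ln t-\sum_{i=1}^k\beta_i\ln w_i(t)-\sum_{i=k+1}^n\beta_i\arctan v_i(t).
\end{equation}

The curve $\bar v$ is differentiable on a ray, and $f'=\langle\nabla\Lambda(\bar v),\bar v'\rangle$ is tame. So $f'$ has constant sign on a ray. Now $f(t^*)=0$, whereas $f(2^B)\ne0$ because $\bar v(2^B)\in Z_{2^{eB}}\subseteq Z_{2^{AB}}$. Hence $f$ is strictly monotone on this ray. Its limit $f(\infty)$, finite or infinite, is non-zero and has the sign opposite to that of $f(2^B)$. We distinguish three cases and show that only the last one can occur.

\paragraph{Case: $a_0$ is infinite.}
By the choice of $e$, the function $v_0$ is asymptotic to a non-zero multiple of a positive integer power of $t$. Hence $v_0(t)^2\ge t$ for large $t$, and thus on a ray. From $f(t^*)=0$ and $\bar v(t^*)\in Z_{r^*}$ we get
\[
\sqrt{t^*}\le|v_0(t^*)|\le m\,2^{d+1}(e\ln t^*+2).
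\]
So $\log t^*$ is moderate, which contradicts $t^*>2^{A_0}$.

\paragraph{Case: $a_0$ is finite and $\kappa=0$.}
By~\eqref{eq:f} and Lemma~\ref{lem:gap}, $f(\infty)$ is finite and $|f(\infty)|>2^{-L}$ for a moderate $L$. By (S3), $f'$ is asymptotic to a non-zero multiple of $t^q$, where $q$ has a moderate denominator $D$. Since $f$ has a finite limit, $q<-1$, and so $q\le-1-1/D$. The tame inequality $|f'(t)|\le t^{-1-1/(2D)}$ therefore holds for large $t$, and thus on a ray. It follows that
\[
2^{-L}<|f(\infty)-f(t^*)|\le2D\,(t^*)^{-1/(2D)}.
\]
Again $\log t^*$ is moderate, a contradiction.

\paragraph{Case: $a_0$ is finite and $\kappa\ne0$.}
By~\eqref{eq:f}, $\kappa f(t)\to-\infty$. Hence $\kappa f(2^B)>0$. By Lemma~\ref{lem:tame}(1), there is a moderate integer $L$ with $|a_0|<2^L$ and $2^{-L}<a_i<2^L$ for $1\le i\le k$. The same inequalities hold for $v_0(t)$ and $w_i(t)$ when $t$ is large, and thus on a ray. In particular they hold at $t=2^B$. As $L<A$ and $|g_i|\le e<A$, the point $\bar v(2^B)\in Z_{2^{AB}}$ is an $(A,B)$-escape point.
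\end{proof}

\subsection{From an escape point to a zero}

\begin{lemma}\label{lem:sound}
For every moderate positive integer $A$ there is a moderate $B_0$ with the following property. If $B\ge B_0$ and $Z_{2^{AB}}$ contains an $(A,B)$-escape point, then $\Lambda$ has a zero in $S$.
\end{lemma}

\begin{proof}
For $\bar g\in\Z^k$ with all $|g_i|<A$, consider the closed set
\[
T_{\bar g}=\bigl\{(t,\x):\ t\ge1,\ \ \x\in Z_{t^A},\ \ |x_0|\le2^A,\ \ 2^{-A}t^{g_i}\le x_i\le2^At^{g_i}\ \ (1\le i\le k)\bigr\}.
\]
It is tame, with a bound that does not depend on $\bar g$. The values of the coordinate $t$ at its local maxima on $T_{\bar g}$ form a tame set, which is finite by (S5) and (S1). By Lemma~\ref{lem:tame}(1), there is a moderate $B_0$ such that all these values, for all $\bar g$, are smaller than $2^{B_0}$.

Let $\x\in Z_{2^{AB}}$ be an escape point with exponents $\bar g$, and put $\kappa=\sum_{i=1}^k\beta_ig_i$. Then $(2^B,\x)\in T_{\bar g}$. Let $X$ be the connected component of $T_{\bar g}$ that contains this point. If $t$ were bounded on $X$, then $X$ would be compact. Since $X$ is open in $T_{\bar g}$, the maximum of $t$ on $X$ would be a local maximum on $T_{\bar g}$, of value at least $2^B$. This is impossible, so $t$ is unbounded on $X$.

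The function $\Lambda+\kappa\ln t$ is bounded on $T_{\bar g}$, and $\kappa\ne0$. Hence $\kappa\Lambda$ is negative somewhere on $X$. It is positive at $(2^B,\x)$. As $X$ is connected, $\Lambda$ vanishes at a point of $X$, and this gives a zero in $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:witness}]
Choose $c_1$ so that $A\ge A_0$. Then choose $c_2\ge c_1$ so that $B\ge B_0$. Part~(2) follows from Lemmas~\ref{lem:complete} and~\ref{lem:sound}.

For part~(1), suppose that $Z_R$ is non-empty and contains no zero of $\Lambda$. A point that minimises $|\Lambda|$ on this compact set is a local extremum of $\Lambda$. By Lemma~\ref{lem:extrema}, the same value of $\Lambda$ is taken at a point of $F_R$. The integer $R=2^{AB}$ has moderately many bits, so $F_R$ is a finite tame set, and the coordinates of its points are tame. Lemma~\ref{lem:gap} now gives $\min_{Z_R}|\Lambda|>2^{-L}$ with $L$ moderate. Choose $c_3$ so that $C\ge L$.
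\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The lower bounds are immediate: take $\Lambda=x_0$, where $x_0$ does not occur in $\varphi$. For the upper bounds, run Algorithm~\ref{alg} and apply Lemma~\ref{lem:correct}. The algorithm takes polynomial time. Its loops have length $O(\log C)=\ell^{O(j)}$, and it remains to remove them.

\paragraph{Case: $j$ is fixed.}
The loops have polynomial length. Unrolling them produces a $\Sigma_j$ sentence of Tarski arithmetic in polynomial time. This proves (1) and (2).

\paragraph{Case: $\varphi$ is arbitrary.}
Put $\varphi$ in prenex form, so that $j\le\ell$. The lengths of the loops then have polynomially many bits. Following Fischer and Rabin~\cite{FR74}, write $\theta^{2N}(\bar u,\bar v)$ as
\[
\exists\bar w\ \forall\bar u',\bar v'\ \Bigl(\bigl((\bar u',\bar v')=(\bar u,\bar w)\vee(\bar u',\bar v')=(\bar w,\bar v)\bigr)\to\theta^N(\bar u',\bar v')\Bigr),
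\]
and write $\theta^{2N+1}$ as the composition of $\theta^{2N}$ with $\theta$. Each step uses one copy of the shorter loop. A loop of length $N$ thus becomes a formula of size polynomial in $\log N$. This proves (3).

\paragraph{Case: the number of variables is bounded.}
We adjust the construction so that it introduces only boundedly many variables. First make $\varphi$ quantifier-free, in polynomial time, by Theorem~\ref{thm:qe}. The case $j=0$ of Lemma~\ref{lem:exhaust} gives an exhaustion of polynomial format. So we may take $d$, and with it $A$, $B$, $C$ and $K$, polynomial in the length of the input. Write all constants in binary, and replace $\Pow$ by a disjunction over the $2A-1$ values of $g$.

For $\Ln_K$, take a disjunction over the integers $h$ with $|h|\le K$. If $x=2^hu$ with $1\le u<2$, then $\ln x=h\ln2+\ln u$. Approximate both logarithms by $O(K)$ terms of the series
\[
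\ln u=2\sum_{i\ge0}\frac1{2i+1}\Bigl(\frac{u-1}{u+1}\Bigr)^{2i+1}.
\]
For $\At_K$, apply the map $x\mapsto x/(1+\sqrt{1+x^2})$ twice. The result $z$ satisfies $|z|<1/2$ and $\arctan x=4\arctan z$, so $O(K)$ terms of the Taylor series suffice. In both cases the error is at most $2^{-K/4}$, which is all that Lemma~\ref{lem:correct} needs. The resulting sentence has polynomial length and boundedly many variables. By Theorem~\ref{thm:qe}, it can be decided in polynomial time. \qed

\section{Two applications}

\paragraph{Reachability for linear differential equations.}
Given a rational $N\times N$ matrix $M$ and existential formulae defining $U,V\subseteq\R^N$, we ask whether some solution of $\dot u=Mu$ starts in $U$ and reaches $V$. If $M$ is nilpotent, or diagonalisable with rational eigenvalues, a change of variables expresses this in Tarski arithmetic~\cite{LPY01}. When non-trivial Jordan blocks and non-zero eigenvalues are both present, the time $\tau$ occurs together with its exponential.

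\begin{corollary}
The reachability problem is $\ER$-complete for matrices all of whose eigenvalues are rational.
\end{corollary}

\begin{proof}
Hardness holds already for $M=0$. For membership, compute in polynomial time the eigenvalues $\mu$, a common denominator $q$ for them, and the projections $\Pi_\mu$ onto the generalised eigenspaces. If $\tau-q\ln z=0$, then
\[
e^{\tau M}=\sum_\mu z^{q\mu}\sum_{i<N}\frac{\tau^i}{i!}(M-\mu I)^i\,\Pi_\mu .
\]
The integer powers $z^{q\mu}$ have existential definitions of polynomial length, by repeated squaring. Now apply Theorem~\ref{thm:main}(1) to the form $\tau-q\ln z$ and the conditions $\tau\ge0$, $u\in U$ and $e^{\tau M}u\in V$.
\end{proof}

\paragraph{Steiner trees on the sphere.}
The input consists of $p$ rational points on the unit sphere and a rational number $b$. We ask whether some tree with vertices on the sphere, among them the given points, has total geodesic length at most $b$. Here the number of transcendental terms grows with the input, and their arguments are unknown.

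\begin{corollary}
The spherical Steiner tree problem is in $\ER$.
\end{corollary}

\begin{proof}
Additional vertices of degree at most two can be removed without increasing the length, so $2p$ vertices suffice. Guess unit vectors $v_1,\dots,v_{2p}$, with repetitions allowed, among which all the given points occur. For each $i\ge2$, guess a parent $w_i\in\{v_1,\dots,v_{i-1}\}$. The geodesic distance between $v_i$ and $w_i$ is $4\arctan x_i$, where
\[
x_i\,(2+|v_i+w_i|)=|v_i-w_i| .
\]
Apply Theorem~\ref{thm:main}(1) to the form $x_0-\sum_i4\arctan x_i$ and the condition $x_0\le b$.
\end{proof}

\section{Conclusion and future directions}

One linear equation in logarithms and arctangents, placed in the outermost quantifier block, does not change the complexity of Tarski arithmetic or of any of its levels. In particular, the polynomial-exponential problem is exactly as hard as the corresponding problem without the exponential.

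Our method stops at one equation. With two, one can ask for the sign of $P(\ln a,\ln b)$, where $P$ is an integer polynomial and $a,b$ are positive rationals. We know of no lower bound for the non-zero values of such expressions that could take the place of Theorem~\ref{thm:baker}. It would be interesting to know whether a suitable measure of algebraic independence is the only missing ingredient.

A second question concerns other functions. Lemmas~\ref{lem:extrema} and~\ref{lem:first} use only that the gradient of $\Lambda$ is a tame function, and so they also apply to sums of elliptic integrals. Does Theorem~\ref{thm:main} extend to these sums, or to abelian integrals in general?

\end{document}
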